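# The Borot–Eynard conjecture for hyperbolic knots: counterexamples, twist knots, and a corrected formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Eynard conjectured that non-perturbative topological recursion on the A-polynomial curve computes the all-order expansion of the colored Jones polynomial of every hyperbolic knot. The only known case is the figure-eight knot. We disprove the conjecture for an infinite family of knots starting with $7_4$. We prove it to all orders, as an identity of formal series, for every hyperbolic twist knot, with the base point replaced by an explicit weighted average of ideal points. We also prove a corrected formula for general state integrals, in any genus.

## 1. Introduction

### The conjecture

Let $J_N(q)$ be the colored Jones polynomial of a hyperbolic knot, and put $q=e^\hbar$ and $m=q^N=e^x$. Let $\Sigma$, of genus $g$, be the smooth compact model of the geometric component of the A-polynomial curve. Its coordinates are the squared meridian eigenvalue $m$ and the longitude eigenvalue $\ell=e^y$. It has the involution $\iota(m,\ell)=(m^{-1},\ell^{-1})$. The generalized volume conjecture predicts
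$$J_N\sim C(\hbar)\,e^{\frac1\hbar\int^z y\,dx}A(z)\,\phi(z),\qquad \phi=1+\hbar\phi_1+\hbar^2\phi_2+\cdots,\quad z\in\Sigma. \tag{1}$$
Such an expansion, if locally uniform in $x$, is a formal solution of the recurrence of $J_N$ in $N$.

Fix a symplectic basis $\mathcal A_j,\mathcal B_j$, with normalized holomorphic differentials $\alpha=(\alpha_j)$, period matrix $\tau$ and Bergman kernel $B$. Let $\omega_{h,n}$ be the differentials of topological recursion with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. We regard a 1-chain $\Gamma$ as a functional on 1-forms. For a characteristic $\delta=(\mu,\nu)$ put
$$G(\Gamma)=\sum_{n\ge1,\ 2h-2+n>0}\frac{\hbar^{2h-2+n}}{n!}\,\Gamma^{\otimes n}\omega_{h,n},$$
$$\Theta_\delta(\Gamma)=\sum_{k\in\mathbb Z^g+\mu}e^{\pi i\,k\cdot\tau k+2\pi i\,k\cdot(\Gamma\alpha+\nu)}\,e^{G(\Gamma+k\cdot\mathcal B)},\qquad \Phi_\delta(\Gamma)=\frac{\Theta_\delta(\Gamma)}{\Theta_\delta(\Gamma)|_{\hbar=0}}.$$
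The denominator is the theta function $\theta_\delta$. We write $\doteq$ for equality up to a nonzero factor depending only on $\hbar$.

**Conjecture** (Borot–Eynard [BE, §1.3 and §5], refining Dijkgraaf–Fuji–Manabe [DFM]). *For a suitable base point $o$ and characteristic $\delta$,*
$$\phi(z)^2\doteq\Phi_\delta\Big(\int_o^z+\int_{\iota o}^{\iota z}\Big). \tag{2}$$

It has two forms: that (2) gives the expansion (1), and that (2) gives a formal solution of the recurrence. The shift of $\nu$ called $\zeta_\hbar$ in [BE] vanishes for all knots treated below.

### Previous results

Borot and Eynard checked the first orders for the figure-eight knot $4_1$ and for one punctured torus bundle. Hock and Shadrin [HS] recently proved the conjecture for $4_1$, where $g=1$, including the existence of (1). They leave all other hyperbolic knots open and single out twist knots as the next problem. In related work, [ABDKS2] proves KP integrability of the non-perturbative differentials, and [GZ] constructs quantum curves for certain curves of genus one.

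### New results

Let $\mathfrak K_{p,r}$ be the double twist knot $J(2p,2r)$, up to mirror image. Thus $\mathfrak K_{-1,1}=4_1$, $\mathfrak K_{2,1}=5_2$ and $\mathfrak K_{2,2}=7_4$. For $\mathfrak K_{p,1}$ and $\mathfrak K_{p,p}$ we define $\phi$ by the saddle point expansion of the Habiro–Masbaum sum. Lemma 4 shows that every formal solution of the recurrence of the form (1) has this $\phi$, up to $\doteq$.

**Theorem A.** *For every $p\ge2$, both forms of the conjecture are false for $\mathfrak K_{p,p}$, for every $o$ and $\delta$. The function $\phi_1$ has double poles at $4p-4$ points of $\Sigma$ where the right side of (2) is holomorphic.*

**Theorem B.** *Consider any hyperbolic twist knot $\mathfrak K_{p,1}$, so $p\ne0,1$. Let $*$ be a fixed point of $\iota$. Let $O$ be the $\iota$-invariant divisor (14), which has degree 2 and is supported where $m=0,\infty$. There is an even half-characteristic $\delta$ such that*
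$$\phi(z)\,\phi(z')\doteq\Phi_\delta\Big(\int_*^z+\int_*^{z'}-\sum_bO_b\int_*^b\Big),$$
*where the paths to $b$ and $\iota b$ are exchanged by $\iota$. In particular, (2) holds to all orders with $o+\iota o$ replaced by $O$.*

The genus in Theorem B is unbounded. It follows from **Theorem C** in §2, which expresses the perturbative series of a general state integral through the recursion. Besides the curve and the one-loop term, the only input is the polar part of $\log\phi$ at finitely many degenerate points. Theorem A shows that such poles do occur.

We do not prove that the analytic expansion (1) exists. Theorem A does not need it, and Theorem B computes it whenever it exists.

### Method

We adapt the argument of Belliard, Eynard and Marchal [BEM] for Lax pairs of genus zero. They use an auxiliary curve to exclude poles at double points of the spectral curve. They then use loop equations to show that the first possible discrepancy has no poles, and so vanishes.

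Here the auxiliary curve is the critical locus of the state integral. A non-special divisor replaces the genus-zero hypothesis. The counterexamples occur where the auxiliary curve itself has a double point.

Testing regularity by a Laplace transform comes from microlocal analysis and from [ABDKS1]. An order-by-order comparison, on a rational quotient curve, is also used in [HS].

## 2. State integrals and the general formula

A *regular integrand* is a germ $e^{V(x,u)/\hbar}\sum_{k\ge0}A_k(x,u)\hbar^k$, with $V$ and $A_k$ holomorphic and $A_0$ nowhere zero. At a nondegenerate solution of $V_u=0$, its formal stationary phase integral over $u$ is
$$Z\doteq e^{S/\hbar}\Big(\frac{\Omega}{dx}\Big)^{1/2}\phi,\qquad dS=y\,dx,\qquad\phi=1+O(\hbar), \tag{3}$$
where $y=V_x$ and $\Omega=A_0^2\,dx/\det V_{uu}$.

Formal integrals obey Fubini's theorem, Fourier inversion, change of variables, translation invariance and integration by parts. We also use the Feynman expansion:

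**(F)** Each coefficient of $\phi$ is a universal polynomial in the entries of $V_{uu}^{-1}$ and in the $u$-derivatives of $V$ of order $\ge3$, of $\log A_0$ of order $\geq1$, and of the $A_k/A_0$ of order $\geq0$.

Now let $\Sigma$ be any compact Riemann surface with meromorphic forms $dx\neq0$ and $dy$. A *WKB series on $\Sigma$* is an expression (3) in which $\Omega\ne0$ and the coefficients of $\phi$ are meromorphic on $\Sigma$.

A point $b$ is *smooth* for $Z$ if, near $b$, the series $Z$ is the formal integral of a regular integrand whose critical locus $\{V_u=0\}$ is cut out transversally and is identified with a neighbourhood of $b$. If $b$ is smooth and $dx(b)\ne0$, then $V_{uu}$ is invertible and $\phi$ is holomorphic at $b$.

The main examples use the formal expansion of $(q^aX;q)_\infty$,
$$\Psi_a(X)=\exp\sum_{k\ge0}\frac{B_k(a)}{k!}\hbar^{k-1}\mathrm{Li}_{2-k}(X),\qquad \Psi_a(X)=(1-q^aX)\Psi_a(qX).$$
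A *state integral* has integrand $e^{\text{quadratic}/\hbar+\text{linear}}\prod_j\Psi_{a_j}(X_j)^{\pm1}$, where the $X_j$ are monomials in $e^x$ and the $e^{u_i}$. Changing branches changes $V$ by an affine function, which does not affect (F).

So (3) is a WKB series on the normalization of any generically nondegenerate critical curve on which $A_0^2$ is meromorphic. A point can fail to be smooth only if a variable tends to $0$ or $\infty$, some $X_j$ equals $1$, or the critical scheme is singular. Up to a power of $m$, this includes the Dimofte–Garoufalidis series of an ideal triangulation [DG], whose critical curve is the gluing curve.

**Theorem C.** *Let $Z$ be a WKB series on $\Sigma$ with finitely many non-smooth points. Run the recursion at the set $\mathcal R$ of smooth zeros of $dx$, which may have any order. Choose a point $*\notin\mathcal R$ and an effective divisor $Q$ of degree $g$, disjoint from $\mathcal R$, with $h^0(Q)=1$. Put*
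$$D=\tfrac12\operatorname{div}\Omega-Q,\qquad \Gamma_z=\int_*^z+\sum_bD_b\int_*^b,\qquad \Lambda(\omega)=-\sum_{b}\operatorname{Res}_b\,(\log\phi)\,\omega,$$
*where the last sum runs over the poles of $\phi$ outside $\mathcal R$. Then for some half-characteristic $\delta$, the function $\theta_\delta(\Gamma_z\alpha)$ has zero divisor $Q$, and*
$$\phi(z)\doteq \exp\Big(\int^z\Lambda B\Big)\,\Phi_\delta(\Gamma_z+\Lambda). \tag{4}$$
*In particular, $\phi\doteq\Phi_\delta(\Gamma_z)$ if $\phi$ has no poles outside $\mathcal R$.*

## 3. Local analysis at a ramification point

Let $a$ be a point with $dx(a)=0$ and $dy(a)\ne0$. Let $\mathcal O\subset\mathcal M$ be the holomorphic and meromorphic germs at $a$. Use $y$ as a coordinate and choose $\Xi(y)$ with $d\Xi=x\,dy$. For $f\in\mathcal M[[\hbar]]$, the suitably normalized formal Laplace transform is
$$\mathcal Lf=\int e^{(x\eta-\Xi(\eta))/\hbar}f(\eta)\,d\eta=e^{S/\hbar}\Big(\frac{dy}{dx}\Big)^{1/2}(f+\hbar D_1f+\hbar^2D_2f+\cdots). \tag{5}$$
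The $D_i$ are differential operators with coefficients in $\mathcal M$, so $\mathcal L$ is invertible. We say that $\mathcal Lf$ has *Airy type* if $f\in\mathcal O[[\hbar]]$. Since (5) is triangular, we have:

**(R)** If $e^{S/\hbar}(dy/dx)^{1/2}h$ has Airy type, then the first nonzero coefficient of $h$ is holomorphic at $a$.

For holomorphic $\sigma(x)$ we also have
$$\hbar\partial_x\mathcal Lf=\mathcal L(yf),\qquad \sigma(x)\mathcal Lf=\mathcal L(\hat\sigma f),\qquad \hat\sigma=\sigma(x)-\hbar\big(\sigma'(x)\partial_y+\sigma^\flat\big)+O(\hbar^2). \tag{6}$$
Here $\sigma^\flat\in\mathcal O$, and each term of $\hat\sigma$ is a differential operator with coefficients in $\mathcal O$. To see this, divide $\sigma(x)-\sigma(\Xi'(\eta))$ by $x-\Xi'(\eta)$, integrate by parts, and iterate.

**Lemma 1.** *At a smooth zero $a$ of $dx$, the forms $dy$ and $\Omega$ are holomorphic and nonzero, and $Z$ has Airy type.*

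*Proof.* A kernel vector $(\dot x,\dot u)$ of the full Hessian of $V$ is tangent to the critical curve, so $\dot x=0$. Then $\sum\dot u_i\,dV_{u_i}=0$, and transversality gives $\dot u=0$. So the full Hessian is invertible. It maps the tangent vector of the curve to $(dy,0)$, hence $dy(a)\neq0$.

Therefore $\iint e^{(V-x\eta)/\hbar}A\,dx\,du\doteq e^{-\Xi(\eta)/\hbar}f(\eta)$ with $f\in\mathcal O[[\hbar]]$ and $f_0(a)\ne0$. Fubini's theorem and Fourier inversion at nearby points give $Z\doteq\mathcal Lf$, and so $\Omega\doteq f_0^2\,dy$. ∎

We use the following properties of the recursion at ramification points of any order where $dy\ne0$ ([BoE1], [BBCCN, §5]). For $2h-2+n>0$, the $\omega_{h,n}$ are symmetric, have poles only on $\mathcal R$, and have zero residues and zero $\mathcal A$-periods.

They also satisfy the *loop equations*. Put $\omega_n=\sum_h\hbar^{2h-2+n}\omega_{h,n}$. Let $x$ have local degree $r$ at $a$, and write $x^{-1}(\xi)$ for the local fibre. For $k\le r$ and any set $I$ of further arguments,
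$$\frac1{d\xi^k}\sum_{\substack{W\subset x^{-1}(\xi)\\|W|=k}}\ \sum_{\{W_i\}\vdash W}\ \sum_{\sqcup I_i=I}\ \prod_i\omega_{|W_i|+|I_i|}(W_i,I_i)\quad\text{is holomorphic at }\xi=x(a). \tag{7}$$

An *outer functional* $\Gamma'$ is a $\mathbb C[[\hbar]]$-combination, finite at each order in $\hbar$, of integrals along paths and Taylor coefficients at points. Its support must lie in a compact set avoiding $\mathcal R$. Put $\Gamma=\int_*^z+\Gamma'$. With $E$ the prime form, define
$$\psi(z)=\frac{e^{S/\hbar}}{E(z,*)\sqrt{dx}}\,\exp\Big(\int^z\Gamma'B+G(\Gamma)\Big). \tag{8}$$

**Proposition 2.** *For every outer functional, $\psi$ has Airy type at every $a\in\mathcal R$.*

*Proof.* **Step 1: a differential identity.** This step is a local version of the derivation of quantum curves in [BoE2]. Take a small closed disc around $a$ that avoids $*$ and the support of $\Gamma'$, and that $x$ maps $r$-to-one onto a disc $\Delta$. Write $\partial=d/dx(z)$. For a set $W$ of $n$ points put
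$$\mathsf j(W)=\sum_{k\ge0}\frac{\Gamma^{\otimes k}\omega_{n+k}(W,\cdot)}{k!\,\prod_{w\in W}dx(w)},\qquad \langle W\rangle=\psi(z)\sum_{\{W_i\}\vdash W}\prod_i\mathsf j(W_i).$$
Then $\partial\,\mathsf j(W)=\mathsf j(W,z)$. By (8), $\mathsf j(w)=(x(w)-x(z))^{-1}+\partial\log\psi+o(1)$ as $w\to z$. Hence
$$\langle W,w\rangle=\frac{\langle W\rangle}{x(w)-x(z)}+\partial\langle W\rangle+o(1).$$

Let $T_k(\xi)$ be the sum of $\langle W\rangle$ over $k$-element subsets of $x^{-1}(\xi)$. Let $\chi_k$ be the same sum at $\xi=x(z)$, restricted to subsets not containing $z$. Thus $\chi_0=\psi$ and $\chi_r=0$. The last formula gives
$$T_k(\xi)=\frac{\chi_{k-1}}{\xi-x(z)}+\partial\chi_{k-1}+\chi_k+o(1).$$
Apply $\Gamma$ to the arguments $I$ in (7). This shows that $T_k$ has no other pole in $\Delta$. Therefore
$$H_k:=\frac1{2\pi i}\oint_{\partial\Delta}\frac{T_k(\xi)\,d\xi}{\xi-x(z)}=\partial\chi_{k-1}+\chi_k .$$
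With $H_0=\psi$, these identities telescope to
$$\sum_{k=0}^r(-1)^k\partial^{\,r-k}H_k=0. \tag{9}$$

**Step 2: the first pole.** Suppose the proposition fails at $a$. Among all series $f=\mathcal L^{-1}\psi$, for all outer functionals, let $j$ be the least index for which some $f_j$ has a pole. Let $M\ge1$ be the largest order of such a pole. It is finite because only finitely many $\omega_{h,n}$ and $D_i$ contribute to $f_j$. Fix a $\psi$ attaining $M$.

Let $\mathcal N$ be the space of series whose coefficients of index less than $j$ are holomorphic, and whose $j$-th coefficient has pole order at most $M$. It is stable under $\mathbb C[[\hbar]]$, under $y$, and under the operators $\hat\sigma$. It is defined by the vanishing of Laurent coefficients, so it is also stable under differentiation and integration in parameters.

Let $\langle W\rangle'$ be $\langle W\rangle$ with the term $y(w)/\hbar$ removed from each $\mathsf j(w)$. For $W=\{w_i\}$ lying over $\partial\Delta$, we claim that $\mathcal L^{-1}\langle W\rangle'\in\mathcal N$. Indeed, add the functional $\omega\mapsto\sum_i\beta_i(\omega/dx)(w_i)$ to $\Gamma'$. The result is again outer. Up to a factor independent of $z$, its wave function is
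$$\psi\,\exp\sum_{n\geq1}\frac1{n!}\sum_{i_1,\dots,i_n}\beta_{i_1}\cdots\beta_{i_n}\,\mathsf j(w_{i_1},\dots,w_{i_n}),$$
with the terms $y(w_i)/\hbar$ and $B(w_i,w_i)$ omitted. The coefficient of $\prod_i\beta_i$ is $\langle W\rangle'$, which proves the claim.

Let $\sigma_k(\xi)$ be the $k$-th elementary symmetric function of $y$ on $x^{-1}(\xi)$. The claim gives $\hbar^kH_k\in\sigma_k(x)\psi+\hbar\,\mathcal L\mathcal N$. By (6) and (9),
$$\sum_k(-1)^ky^{r-k}\hat\sigma_k f\in\hbar\,\mathcal N .$$
The polynomial $\Pi(\xi,y)=\sum_k(-1)^ky^{r-k}\sigma_k(\xi)$ vanishes on the curve. Also $\Pi_\xi\ne0$ at $a$, because $dy(a)\neq0$. The coefficient of $\hbar^{j+1}$ on the left is $-\Pi_\xi\,\partial_yf_j$ plus terms of pole order at most $M$. So it has a pole of order $M+1$, a contradiction. ∎

## 4. Proof of Theorem C

By Lemma 1, $D$ avoids $\mathcal R$. Its degree is $-1$. Put $\mathbf a(z)=\int_*^z\alpha$ and $\mathbf d=\sum D_b\,\mathbf a(b)$.

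**The characteristic.** Since $h^0(Q)=1$, Riemann's theorem gives a vector $\mathbf e$ such that $\theta(\mathbf a(z)+\mathbf e)$ has zero divisor $Q$. The function
$$\theta(\mathbf a(z)+\mathbf e)^2\,\prod_bE(z,b)^{2D_b}\big/\,\Omega(z)$$
has no zeros or poles. Its multiplier is $1$ along $\mathcal A_j$ and $e^{-4\pi i(\mathbf e-\mathbf d)_j}$ along $\mathcal B_j$. Its logarithmic derivative is therefore a holomorphic differential. So the function is a multiple of $e^{-4\pi i\mu\cdot\mathbf a(z)}$, where both $\mu$ and $\nu:=\mathbf e-\mathbf d-\tau\mu$ lie in $\frac12\mathbb Z^g$. For $\delta=(\mu,\nu)$ this says
$$\theta_\delta(\Gamma_z\alpha)\prod_bE(z,b)^{D_b}\doteq\sqrt\Omega . \tag{10}$$

Let $\tilde\phi=1+O(\hbar)$ be the right side of (4), and put $\tilde Z=e^{S/\hbar}(\Omega/dx)^{1/2}\tilde\phi$.

**Airy type.** By (10), the $k$-th term of the theta sum in $\tilde Z$ is a multiple of (8) for $\Gamma'=\sum D_b\int_*^b+\Lambda+k\cdot\mathcal B$. The sum converges locally uniformly at each order in $\hbar$. By Proposition 2, $\tilde Z$ has Airy type on $\mathcal R$.

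**Single-valuedness.** Continuation along $\mathcal A_j$ leaves $\tilde\phi$ unchanged. Shifting $k$ gives
$$\Theta_\delta(\Gamma+\mathcal B_j)=e^{-\pi i\tau_{jj}-2\pi i(\Gamma\alpha+\nu)_j}\,\Theta_\delta(\Gamma).$$
So continuation along $\mathcal B_j$ multiplies $\Phi_\delta(\Gamma_z+\Lambda)$ by $e^{-2\pi i\Lambda\alpha_j}$. The exponential in (4) gains the inverse factor. Thus $\tilde\phi$ has meromorphic coefficients on $\Sigma$.

**Comparison.** Outside $\mathcal R$, the series $\int^z\Lambda B$ and $\log\phi$ have the same polar parts. So outside $\mathcal R$, each coefficient of $\tilde\phi/\phi$ has polar divisor at most $Q$.

Suppose that after rescaling $\tilde\phi$ by a constant series we have $\tilde\phi/\phi=1+\hbar^jh+O(\hbar^{j+1})$. By Lemma 1, $\tilde Z-Z$ has Airy type, so (R) shows that $h$ is holomorphic on $\mathcal R$. Then $h\in H^0(Q)=\mathbb C$, and a further rescaling removes $h$. Induction on $j$ proves (4). ∎

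## 5. The series of a double twist knot

Write $(X)_n=(X;q)_n$. The formula of Habiro and Masbaum [Ha, Ma] is
$$J_N(\mathfrak K_{p,r})=\sum_{n\ge0}q^n(qm)_n(q/m)_n\,c_{p,n}c_{r,n},$$
$$c_{p,n}=\sum_{k=0}^n\frac{(-1)^kq^{\binom k2+pk(k+1)}(1-q^{2k+1})\,(q)_n}{(q)_{n-k}(q)_{n+k+1}},$$
and $c_{1,n}=1$. Put $\varepsilon=1$ for $\mathfrak K_{p,1}$ and $\varepsilon=2$ for $\mathfrak K_{p,p}$. Then $\hat J_N:=(m^{1/2}-m^{-1/2})J_N$ has the form $\sum_n\rho_nc_n^\varepsilon$, with $c_n=c_{p,n}$. Set
$$K=q^{n+1/2}=e^\kappa,\quad Y=q^{k+1/2}=e^v,\quad s=m+m^{-1},\quad t=Y+Y^{-1}.$$
The formal version of the sum is $Z=\int\rho\,\mathsf c^{\,\varepsilon}\,d\kappa$, where $\mathsf c=\int(Y-Y^{-1})\,\mathsf w\,dv$ and
$$\rho=\frac{K\,e^{-(x-\pi i)^2/2\hbar}}{\Psi_{1/2}(mK)\,\Psi_{1/2}(K/m)},\qquad \mathsf w=e^{((p+\frac12)v^2+\pi iv)/\hbar}\,\frac{\Psi_1(KY)\,\Psi_1(K/Y)}{\Psi_{1/2}(K)} .$$
These integrands have the same shift relations in $N,n,k$ as the summands. For $\varepsilon=2$ we use the same saddle in both copies of $\mathsf c$.

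The functions
$$P_j=\frac{Y^{j+1/2}+Y^{-j-1/2}}{Y^{1/2}+Y^{-1/2}},\qquad U=\frac{Y^p-Y^{-p}}{Y-Y^{-1}}$$
are polynomials in $t$ whose roots are simple and lie in $(-2,2)$. They satisfy $P_p-P_{p-1}=(t-2)U$ and $P_pP_{p-1}=1+(t-2)U^2$.

Let $f(\kappa,v)$ be the phase of $\mathsf w$. The equation $e^{f_v}=1$ reads $Y^{2p+1}(1-K/Y)=KY-1$. It gives
$$K=\frac{P_p}{P_{p-1}},\qquad \zeta:=1-tK+K^2=\frac{2-t}{P_{p-1}^2},\qquad \lambda:=e^{f_\kappa}=\frac{1-K}{\zeta}=P_{p-1}U. \tag{11}$$
The equation in $\kappa$ is $\lambda^\varepsilon(1-sK+K^2)=1$. With $\ell=e^{V_x}$ we obtain
$$s=t-\frac1\lambda\ \ (\varepsilon=1),\qquad s=t-\frac1{U^2}\ \ (\varepsilon=2),\qquad \ell=\frac{mK-1}{m-K}. \tag{12}$$
Up to mirror image, these are the known equations of the geometric component and its longitude eigenvalue ([MPL], [Tr, §3]). So they define $\Sigma$, and $\Sigma/\iota$ is the $t$-line. By (F) and the symmetry $Y\mapsto Y^{-1}$, the series $Z$ is a WKB series on $\Sigma$. This defines $\phi$.

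Let $\hat\lambda$ and $\hat\ell$ be the shifts $n\mapsto n+1$ and $N\mapsto N+1$. The *symbol* of a $q$-difference operator is its value at $q=1$. At a simple nonzero root of the symbol, the WKB transport equations are regular and of first order. So a regular WKB solution exists there, and it is unique up to $\doteq$.

A recurrence for $c_n$ was found in [GS]. We derive one that also applies to $\mathsf c$.

**Lemma 3.** *There is an operator, with Laurent polynomial coefficients in $K$ and $q^{1/2}$, that annihilates $\mathsf c$ and also $c_n$ for large $n$. Its symbol is*
$$\frac{P_p(t)-KP_{p-1}(t)}{1-K},\qquad\text{where }\ t=K+K^{-1}-\frac{1-K}{K\lambda}.$$
*The series $\mathsf c$ is regular at $t=2$, where $K=1$.*

*Proof.* Put $h(Y)=Y^{-p-1}(Y-q^{1/2})$. The shift $k\mapsto k+1$ takes $h(Y)(1-KY)\mathsf w$ to $h(1/Y)(1-K/Y)\mathsf w$. Define $H(t,K)$ by
$$h(Y)(1-KY)-h(1/Y)(1-K/Y)=(Y-Y^{-1})\,H(t,K).$$
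Inserting $H$ in the integral for $\mathsf c$ therefore gives zero. The same holds in the sum, because the boundary terms at $k=0$ and $k=n+1$ vanish. At $q=1$ we have $H=P_p-KP_{p-1}$.

By the shift relation in $n$, inserting $t$ amounts to applying
$$\hat t=K+K^{-1}-K^{-1}(1-q^{-1/2}K)\,\hat\lambda^{-1}.$$
So $H(\hat t,K)$, with $K$ written on the left, annihilates $\mathsf c$ and $c_n$.

Modulo operators divisible on the left by $1-q^{-1/2}K$, this operator equals the value of $H$ at $K=Y=q^{1/2}$. That value is zero. Dividing by $1-q^{-1/2}K$ gives the required operator.

Its symbol equals $P_{p-1}+U\cdot(1-K-\lambda^{-1})/K$. At $K=1$ this is $1-p/\lambda$, with simple root $\lambda=p$. This is the value of (11) at $t=2$, so $\mathsf c$ is regular there. ∎

**Lemma 4.** *Let $Z'=e^{\int y\,dx/\hbar}(b_0+\hbar b_1+\cdots)\neq0$ be a formal solution of the recurrence of $\hat J_N$ on a disc in $\Sigma$. Then $Z'\doteq Z$.*

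*Proof.* It suffices to find an operator that annihilates both $\hat J_N$ and $Z$, and whose symbol has $\ell$ as a simple root at a generic point of $\Sigma$.

For generic $K$, the roots $\lambda_i$ of the symbol in Lemma 3 are distinct, since $\lambda$ is a Möbius function of $t$. For $p\ge2$, the products $\lambda_i\lambda_j$ with $i\le j$ are also distinct. Indeed, as $K\to\infty$ one root grows like $K^{2p-2}$, while the others decay like $K^{-1}$. Monodromy permutes the roots transitively. So in an identity $\lambda_i\lambda_j=\lambda_k\lambda_l$, each index occurs equally often on both sides.

By a Vandermonde determinant, the first $p(p+1)/2$ shifts of $c_n^2$ then form a basis, at $q=1$, of the quadratic forms in $c_n,\dots,c_{n+p-1}$. This gives a recurrence for $c_n^2$ and $\mathsf c^2$ with symbol $\prod_{i\le j}(\lambda-\lambda_i\lambda_j)$.

In both cases we have an operator $\sum_{i\ge0}a_i(K)\hat\lambda^{-i}$ with polynomial coefficients that annihilates $\mathsf c^\varepsilon$, and whose symbol has $\lambda^\varepsilon$ as a simple root. Put $c_n=0$ for $n<0$. After multiplication by finitely many factors $K-q^{j+1/2}$, the operator annihilates $c_n^\varepsilon$ for all $n\in\mathbb Z$.

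Let $I_j$ be the sum $\hat J_N$, or the integral $Z$, with $K^j$ inserted. Multiply the recurrence by $\rho$, sum or integrate, and shift $n$. This gives
$$\sum_jg_j(m)I_j=0,\qquad\text{where }\ \sum_jg_jK^j=\sum_ia_i(K)(1-sK+K^2)^i\ \text{ at }q=1.$$
The shift relation of $\rho$ in $N$ gives
$$(m^{-1}\hat\ell+q^{1/2})\,I_{j+1}=(q^{1/2}\hat\ell+m^{-1})\,I_j.$$
The operator $m^{-1}\hat\ell$ commutes with each monomial up to a power of $q$. So applying a suitable product of factors $m^{-1}\hat\ell+q^{k/2}$ to the first relation eliminates all $I_j$ with $j>0$.

The resulting operator annihilates $I_0$. Its symbol is a power of $1+\ell/m$ times $\sum_i a_i(K)(1-sK+K^2)^i$, evaluated at $K=(m\ell+1)/(m+\ell)$. This vanishes to first order along $\Sigma$, and $x$ is nonconstant on $\Sigma$. So $\ell$ is generically a simple root. ∎

## 6. Twist knots: proof of Theorem B

### The curve

Put $R_\pm=(t\pm2)\lambda-1$, so that $s\pm2=R_\pm/\lambda$. The polynomials $R_\pm$ are coprime, and
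$$R_+=\frac{Y^{2p-1/2}-Y^{-2p+1/2}}{Y^{1/2}-Y^{-1/2}}.$$
The roots of $R_+$ come from roots of unity of odd order, so they remain distinct modulo 2. Since $R_-\equiv R_+$ modulo 2 and both have leading coefficient $\pm1$, both have simple roots.

Hence $\Sigma$ is the hyperelliptic curve of $\sqrt{R_+R_-}$. Its genus is $g=\deg\lambda$, which is $2p-2$ for $p>0$ and $2|p|-1$ for $p<0$. The function $m$ has degree $g+1$. Its zeros and poles, the *ideal points*, are simple. They lie over $t=\infty$ and the roots of $\lambda$. Away from them, $(m,t)$ is an embedding.

For the two-dimensional integral we have
$$A_0^2=\frac{K^2(Y-Y^{-1})^2}{\zeta},\quad V_{v\kappa}=\frac{K(Y-Y^{-1})}\zeta,\quad V_{\kappa x}=-\lambda K(m-m^{-1}),\quad V_{vx}=0.$$
Cramer's rule gives
$$\Omega=\pm\frac{A_0^2\,dv}{V_{v\kappa}V_{\kappa x}}=\pm\frac{dt}{\sqrt{R_+R_-}},\qquad\operatorname{div}\Omega=(g-1)\,t^*(\infty). \tag{13}$$
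Define
$$O=\tfrac12\big(m^*(0)+m^*(\infty)-\operatorname{div}\Omega\big)=t^*(\infty)+\tfrac12\operatorname{div}\lambda. \tag{14}$$

### Every non-ideal point is smooth

Suppose $Z$ has a regular integrand near $b$ and the map $\Sigma\to(x,u)$ is an immersion at $b$. Put $u_0=x$. Cramer's rule gives $\Omega=\pm A_0^2\,du_i/\Delta_i$, where the $\Delta_i$ are the maximal minors of the Jacobian of $V_u$. Since $\Omega$ is holomorphic and some $du_i(b)\ne0$, some $\Delta_i(b)$ is nonzero. So $b$ is smooth.

It remains to exhibit such integrands. At a non-ideal point, $K$ is finite and $(1-mK)(1-K/m)=1/\lambda\neq0$. By (11), the original integrand is regular except in three cases.

* **$K=0$.** The phase is holomorphic in $K$, up to a multiple of $\kappa$. That multiple is zero because $V_\kappa=0$ on the curve. Since $K\,d\kappa=dK$, the integrand is regular in $(K,v)$.
* **$t=-2$.** The phase is even in $v-\pi i$, up to a linear term. That term is zero because $V_v=0$ on the curve. The amplitude of $\mathsf w$ is also even. Since $(Y-Y^{-1})dv=dt$, the integrand is regular in $(\kappa,t)$.
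* **$t=2$.** By Lemma 3, $\rho\,\mathsf c$ is a regular integrand in $\kappa$ alone. Here $dK/dt=p\neq0$.

In every case the variables determine $(m,t)$ holomorphically along $\Sigma$, so they give an immersion.

### There are no poles at ideal points

The singular part of $\log\Psi_a(e^w)$ at $w=0$ is Stirling's series. Explicitly, $\Psi_a(e^w)^{-1}$ is a regular integrand times the formal Euler integral
$$\int e^{(wr-e^r)/\hbar+ar}\,dr,$$
whose saddle is $e^r=w$. Replacing $(\hbar,a)$ by $(-\hbar,1-a)$ gives the corresponding formula for $\Psi_a(e^w)$.

Near an ideal point, make this substitution in each factor whose argument $e^w$ tends to $1$. By (11) and (12), these factors are as follows.

| Point | Behaviour | Arguments tending to 1 |
|---|---|---|
| $U=0$ | $K\to1$ | $K$ |
| $P_{p-1}=0$ | $K\to\infty$, $s\sim K$ | one of $Km^{\pm1}$ |
| $t=\infty$ | $s\sim t$, $K\sim t^{\pm1}$ | one of $Km^{\pm1}$ and one of $KY^{\pm1}$ |

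For $k\geq0$, the function $\mathrm{Li}_{-k}$ is bounded away from $1$, including near $\infty$. Also $e^r\to0$, and $Y$ stays away from $\pm1$. So in the enlarged integral every input of (F) is bounded, except possibly the inverse Hessian.

At fixed $x$, use as coordinates the variables $r$ and $w$, together with $v$ in the first two rows of the table. The Hessian tends to
$$\begin{pmatrix}0&\pm1&0\\ \pm1&*&*\\0&*&V_{vv}\end{pmatrix},\qquad V_{vv}=2p+1+\frac{KY}{1-KY}+\frac{K/Y}{1-K/Y}.$$
The limit of $V_{vv}$ is $2p$ in the first case and $2p-1$ in the second. In the third case the last row and column are absent, and $\pm1$ denotes a diagonal $2\times2$ matrix of signs. The limit is invertible in every case. So the coefficients of $\phi$ are bounded, and hence holomorphic.

Thus $\mathcal R$ consists of all zeros of $dx$, and $\Lambda=0$.

### Conclusion

For generic $z'$, apply Theorem C to $(m-m(z'))\,m^{-1/2}Z$. This series has the same $\phi$ and the same $\mathcal R$. Take $Q=m^*(m(z'))-z'$. It consists of $g$ points with distinct values of $t$, so $h^0(Q)=1$. By (14), $D=z'-O$.

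Let $\Gamma_{z,z'}$ be the chain in Theorem B. We obtain a half-characteristic $\delta$ such that $\Phi_\delta(\Gamma_{z,z'})/\phi(z)$ is independent of $z$. There are finitely many half-characteristics, so one of them works for uncountably many $z'$. By analytic continuation it works identically.

The quotient $\Phi_\delta(\Gamma_{z,z'})/(\phi(z)\phi(z'))$ is symmetric and independent of $z$, so it is constant.

Finally, take $z=\iota z'$ with the reflected path. Then $\Gamma_{z,z'}\alpha=0$, because $\iota^*\alpha=-\alpha$. Since $\iota z'\notin Q$, we get $\theta_\delta(0)\ne0$. So $\delta$ is even, and the specialization $z'=\iota z$ is defined. ∎

## 7. Counterexamples: proof of Theorem A

Take $\varepsilon=2$ and $p\ge2$. Since $\Sigma/\iota$ is rational, $\iota^*\alpha=-\alpha$. So the theta argument in (2) does not depend on $z$. Each coefficient on the right of (2) is then a polynomial, with constant coefficients, in primitives of the $\omega_{h,n}$ evaluated at $z$ and $\iota z$. It is holomorphic wherever $dx\ne0$. This holds for any base point or base divisor and any regularization of the primitives.

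By Lemma 4 and analytic continuation, it suffices to find the stated poles of $\phi_1$. They lie where the geometric component meets another component. These intersections were studied in [MPL, Ch].

**Step 1: the points.** Primes denote $d/dt$. The Christoffel–Darboux identity gives
$$K'=P_{p-1}^{-2}\sum_{j=0}^{p-1}P_j^2 .$$
So $K'$ has $2p-2$ zeros, and none is real. Let $b\in\Sigma$ lie over one of them. By (11), the integrand is regular at $b$, and $K\ne0,1$ there.

Put $d=2p$. Differentiating $f_v=0$ gives the Riccati equation
$$(t^2-4)K'=K^2-1-d\,\zeta.$$
This equation and its first two derivatives give, at $b$,
$$t=\frac{d+1+(d-1)K^2}{d\cdot K},\quad \lambda=\frac{-d}{1+K},\quad K''=\frac{d\cdot K}{t^2-4},\quad \frac{K'''}{K''}=\frac{(d-4)t-2(d-1)K}{t^2-4}. \tag{15}$$
In particular $K''\ne0$. Also $K$ is not real, because $t$ is not.

The relation $1-sK+K^2=\lambda^{-2}$ gives $s+2=(1-d^{-2})(1+K)^2/K$. Either value $s=\pm2$ would force $K$ to be real, so $s\ne\pm2$. The same relation gives $Ks'=2\lambda'/\lambda^3$ at $b$. This is nonzero, since $\lambda=(1-K)/\zeta$ and $\zeta'=-K$ there.

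Hence there are $4p-4$ such points $b$, and $dx(b)\ne0$ at each.

**Step 2: reduction to one variable.** The phase is
$$V=V^\rho(x,\kappa)+f(\kappa,v+\epsilon)+f(\kappa,v-\epsilon),$$
where $V^\rho$ is the phase of $\rho$. The curve $\Sigma$ is the branch $\epsilon=0$. Along it, $f_{vv}=-f_{v\kappa}\,d\kappa/dv$ and $f_{v\kappa}(b)\ne0$. So $f_{vv}$ has a simple zero at $b$, and the Hessian in $(\kappa,v)$ is invertible there.

Integrating out $(\kappa,v)$ leaves a regular integrand that is even in $\epsilon$, with phase
$$V_0(x)+\tfrac12V_2(x)\epsilon^2+\tfrac1{24}V_4(x)\epsilon^4+\cdots,\qquad V_2=2f_{vv}.$$
The Gaussian expansion gives
$$\phi_1=\frac{V_4}{8V_2^2}+O\Big(\frac1{V_2}\Big).$$
It remains to show that $V_4(b)\neq0$.

**Step 3: the second branch.** The other branch of the critical locus through $b$ is
$$V_2(x)+\tfrac16V_4(x)\epsilon^2+O(\epsilon^4)=0.$$
On it, the two copies of $\mathsf c$ have saddles $t_1\ne t_2$ with $K(t_1)=K(t_2)$. Since $K''\ne0$, the difference $K-K(b)$ has exact order $\epsilon^2$. So $V_4(b)\ne0$ if and only if $\partial_Ks\ne0$ at $b$, where $\partial_K$ is the derivative along this branch.

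Put $\bar t=(t_1+t_2)/2$ and $\gamma=(t_1-t_2)^2/4$. On this branch,
$$1-sK+K^2=\frac1{\lambda(t_1)\lambda(t_2)}=\frac{(1-\bar tK+K^2)^2-K^2\gamma}{(1-K)^2}.$$
Taylor expansion of $K(t)$ gives $\partial_K\gamma=2/K''$ and $\partial_K\bar t=-K'''/(3K''^2)$ at $b$. Substituting (15), we find
$$\partial_K\log\frac1{\lambda(t_1)\lambda(t_2)}=\frac2{K+1}-\frac{2(d^2-1)}{3d\cdot K},$$
and therefore
$$\partial_Ks=\frac{(d^2-1)(K+1)}{d^2K^2}\Big(K-1+\frac{2(K+1)}{3d}\Big).$$
This vanishes only for real $K$. So $V_4(b)\ne0$, and $\phi_1$ has a double pole at $b$. ∎

**Example.** For $7_4$ we have $K=t-1/(t-1)$ and $s=t-t^{-2}$, and $\Sigma$ has genus two. The poles lie over $t=1\pm i$, where $K=1\pm2i$ and $m+m^{-1}=1\pm\frac32i$. The second branch is $s+1=K^2/(K-1)$. Differentiating it directly gives $\partial_Ks=5/4$, in agreement with the general formula.
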